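\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A Three Orbit Obstruction To Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Chaidez-Edtmair that a dynamically convex contact form on $S^3$ need not be convex. On a convex boundary in $\R^4$, we show that the period of every closed Reeb orbit of rotation number $2$ is within a factor $16\pi$ of one of two numbers. We then write down a dynamically convex contact form with three such orbits, of periods roughly $1$, $10^4$ and $10^8$. The proof uses only calculus, John's ellipsoid and the symplectic normal form of an ellipsoid.
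\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}
Equip $\R^4 = \C^2$ with the Euclidean inner product $\langle \cdot,\cdot\rangle$ and the forms
\[\omega(u,v) = \langle iu,v\rangle \qquad\text{and}\qquad \lambda_z(v) = \tfrac{1}{2}\,\omega(z,v).\]
By a \emph{star-shaped domain} we mean a compact domain $X$, with $0$ in its interior, whose boundary $Y$ is smooth and transverse to the rays from $0$. Then $Y$ is a $3$-sphere with contact form $\lambda|_Y$ and contact structure $\xi = \ker(\lambda|_Y)$. Its \emph{Reeb vector field} $R$ spans the kernel of $\omega|_Y$ and satisfies $\lambda(R) = 1$.

\subsection{Convexity And Dynamical Convexity} We compare the following two conditions.

\begin{definition} \label{def:convex}
A contact form $\alpha$ on $S^3$ is \emph{convex} if $\alpha = \psi^*(\lambda|_Y)$ for a diffeomorphism $\psi$ from $S^3$ to the boundary $Y$ of a convex star-shaped domain. It is \emph{dynamically convex} if all of its closed Reeb orbits have Conley-Zehnder index at least $3$.
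\end{definition}

As usual, degenerate orbits are given the lower semi-continuous extension of the index. The index condition then says exactly that every closed orbit has rotation number $\rho > 1$ (see \cite[\S 3]{hwz} or \cite[\S 1]{ghr}), and we will use it in that form. We recall the definition of $\rho$ in \S \ref{sec:rotation}.

\subsection{Main Result} Hofer-Wysocki-Zehnder \cite{hwz} introduced dynamical convexity and proved it for positively curved convex boundaries. Whether it implies convexity was settled by Chaidez-Edtmair.

\begin{thm}[\cite{ce}] \label{thm:main}
Some dynamically convex contact form on $S^3$ is not convex.
\end{thm}

We know of two kinds of proof. The original one \cite{ce} rests on an inequality between the Ruelle invariant, the volume and the minimal period of a convex boundary. It uses the sub-additive ergodic theorem, estimates for curvature integrals, and the theorem that the minimal period is a capacity on convex domains. Dardennes-Gutt-Zhang \cite{dgz} replaced its open book examples with toric ones, and Chaidez-Edtmair \cite{ce2} extended the method to all dimensions.

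The second kind, due to Dardennes-Gutt-Ramos-Zhang \cite{dgrz} and Cristofaro-Gardiner-Hind \cite{cgh}, finds toric domains that are symplectically far from every ellipsoid. The argument in \cite[Thm 2.1]{cgh} is very short, but it takes as input the ECH capacities, their monotonicity and their computation for concave toric domains. These depend on holomorphic curve theory.

The proof below needs no capacity, no ergodic theory and no existence theorem for closed orbits. It examines three explicit orbits, one at a time, and consists of two propositions.

\subsection{Period Bound} The first says that, on a convex boundary, the orbits of small rotation number come in at most two sizes.

\begin{prop} \label{prop:bound}
For every convex contact form on $S^3$ there are $a_1,a_2 > 0$ such that the period $T$ and rotation number $\rho$ of any closed Reeb orbit satisfy
\begin{equation} \label{eqn:bound}
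\frac{a_j}{8\pi\rho} \le T \le 8\pi\rho \cdot a_j \qquad\text{for } j = 1 \text{ or } j = 2.
\end{equation}
\end{prop}

The idea is as follows. In suitable linear symplectic coordinates, a convex domain has width about $a_j^{1/2}$ in the coordinate $z_j$, and the Reeb flow moves $z_j$ at average speed at most about $a_j^{-1/2}$. If $T \gg a_j$, then $z_j$ has no room to travel a distance $T^{1/2}$. If $T \ll a_j$, it has no time to do so. However, convexity forces an orbit of bounded rotation number to have diameter at least about $T^{1/2}$.

\subsection{A Counterexample} The second proposition says that dynamical convexity allows three sizes.

\begin{prop} \label{prop:example}
There is a dynamically convex contact form on $S^3$ with three closed Reeb orbits of rotation number $2$, whose periods satisfy
\[10^{4k} < T_k < 2 \cdot 10^{4k} \qquad\text{for } k = 0,1,2.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
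If this contact form were convex, two of the three orbits would satisfy (\ref{eqn:bound}) with the same $j$. Their periods would then differ by a factor of at most $(16\pi)^2 < 2600$. But any two of the $T_k$ differ by a factor of more than $5000$.
\end{proof}

\begin{remark}[Sources]
To our knowledge, Proposition \ref{prop:bound} and the three orbit argument are new. The ingredients have precedents. All of the proofs above use John's ellipsoid, and \cite{cgh} contrasts its two parameters with toric domains having many scales. The identity in (\ref{eqn:speed}) is a form of the standard relation between rotation and curvature, cf. \cite{hwz,rs,ce}. Lower bounds on the index in terms of the period are classical under a positive lower bound on the curvature \cite{ek}, which we do not assume. Lemma \ref{lem:chord} uses that $-iR$ lies in a multiple of the polar body of $X$, as do known lower bounds for the action (e.g. \cite{ak}). Finally, \S \ref{sec:example} reproves the part we need of a computation of Gutt-Hutchings-Ramos \cite[Prop 1.8]{ghr}, which was first applied to this problem in \cite{dgz}.
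\end{remark}

\subsection*{Outline} In {\bf \S \ref{sec:rotation}} we review rotation numbers. Proposition \ref{prop:bound} is proved in {\bf \S \ref{sec:bound}}, and Proposition \ref{prop:example} in {\bf \S \ref{sec:example}}.

\section{Rotation Numbers} \label{sec:rotation}
The material in this section is standard. Let $X$ be a star-shaped domain with boundary $Y$ and Reeb flow $\phi_t$. If $Y$ is a regular level set of a function $F$, then
\begin{equation} \label{eqn:reeb}
R(z) = \frac{2i\,\nabla F(z)}{\langle z,\nabla F(z)\rangle}.
\end{equation}
In particular, $R$ is a positive multiple of $i\nu$, where $\nu$ is the outward normal. We orient $\xi$ by $\omega$. A \emph{trivialization} is a continuous family of orientation-preserving real linear isomorphisms $\tau_z:\xi_z \to \C$, defined for all $z \in Y$. The complex determinant provides one.

\begin{lemma} \label{lem:det}
The maps $\tau_z(v) = \det(z,v)$ form a trivialization.
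\end{lemma}

\begin{proof}
Since $\operatorname{SU}(2)$ preserves $\det$ and $\lambda$, we may assume that $z = (r,0)$ with $r > 0$. The plane $\xi_z$ lies in $\ker \lambda_z = \R \times \C$ and does not contain $z$. So $v \mapsto v_2$ is an isomorphism $\xi_z \to \C$, and it preserves $\omega$. Finally, $\det(z,v) = rv_2$.
\end{proof}

\begin{definition} \label{def:rotation}
Let $\gamma(t) = \phi_t(z)$ be a closed orbit of period $T$, not necessarily minimal. Choose a trivialization $\tau$ and a non-zero $v_0 \in \xi_z$. Put $v(t) = d\phi_t(v_0)$ and let $\theta(t)$ be a continuous argument of $\tau_{\gamma(t)}(v(t))$. The \emph{rotation number} of $\gamma$ is
\[\rho = \lim_{n \to \infty} \frac{\theta(nT) - \theta(0)}{2\pi n}.\]
\end{definition}

This is Poincar\'e's translation number for the action of $d\phi_T$ on the circle of rays in $\xi_z$, so the limit exists and does not depend on $v_0$.

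\begin{lemma} \label{lem:invariance}
The rotation number does not depend on $\tau$. Closed orbits, with their periods and rotation numbers, are preserved by diffeomorphisms that preserve the contact form. If $X$ is convex and $c \in \operatorname{int}(X)$, they are also preserved by the translation $Y \to Y - c$.
\end{lemma}

\begin{proof}
Two trivializations differ by a map $A:Y \to \operatorname{GL}^+(2,\R)$. The circle-valued function $\arg(A(z)w) - \arg(w)$ on $Y \times S^1$ has degree zero in $w$. As $Y$ is simply connected, it has a continuous real lift, which is bounded. Thus changing $\tau$ changes $\theta$ by a bounded amount. This proves the first claim, and the second follows.

For the third, $X - c$ is star-shaped by convexity. Both Reeb fields are positive multiples of $i\nu$, so the translation identifies the two flows up to a time change. The period $\int_\gamma \lambda$ is preserved, since translation changes $\lambda$ by an exact form. To compare rotation numbers, identify $\xi$ with $TY/\R R$. The translation respects this oriented bundle, and on it a time change merely reparametrizes the linearized flow along each orbit.
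\end{proof}

\section{Bounding The Periods} \label{sec:bound}
In this section $X$ is a convex star-shaped domain, and $\gamma$ is a closed Reeb orbit on $Y$ with period $T$ and rotation number $\rho$. We estimate the chords $\gamma(s) - \gamma(0)$ from below and from above.

Let $H$ be the square of the gauge function of $X$. It is convex, positively $2$-homogeneous, smooth away from $0$ and equal to $1$ on $Y$. Its Hessian $S$ is positive semi-definite. By Euler's identity and (\ref{eqn:reeb}), every $z \in Y$ satisfies
\begin{equation} \label{eqn:euler}
\langle z,\nabla H(z)\rangle = 2, \qquad S(z)z = \nabla H(z), \qquad R(z) = i\,\nabla H(z).
\end{equation}

\subsection{Two Chord Estimates} First, a small rotation number forces a long chord.

\begin{lemma} \label{lem:long}
We have $T \le \pi\rho \cdot \max_s |\gamma(s) - \gamma(0)|^2$.
\end{lemma}

\begin{proof}
Take $v(t)$ as in Definition \ref{def:rotation} and let $\theta = \arg\det(\gamma,v)$. The vector $v$ solves the linearized equation $\dot{v} = iS(\gamma)v$. By (\ref{eqn:euler}), the position vector $\gamma$ solves it too.

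Fix a time $t_0$. Choose real linear combinations $e_1,e_2$ of $\gamma$ and $v$, with constant coefficients, that are orthonormal at $t_0$ and satisfy $e_1 = \gamma/|\gamma(t_0)|$. Then $\det(e_1,e_2)$ is a constant multiple of $\det(\gamma,v)$. Since $\omega(\gamma,v) = 2\lambda(v) = 0$, the vectors $e_1,e_2$ form a unitary basis of $\C^2$ at $t_0$. In this basis, the $j$th coordinate of $\dot{e}_j = iSe_j$ has imaginary part $\langle e_j,Se_j\rangle$. Hence at time $t_0$,
\begin{equation} \label{eqn:speed}
\dot{\theta} = \operatorname{Im}\frac{\det(\dot{e}_1,e_2) + \det(e_1,\dot{e}_2)}{\det(e_1,e_2)} = \langle e_1,Se_1\rangle + \langle e_2,Se_2\rangle \ge \frac{\langle \gamma,S\gamma\rangle}{|\gamma|^2} = \frac{2}{|\gamma|^2}.
\end{equation}
As $t_0$ was arbitrary, integration gives $T \le \pi\rho \cdot \max_s|\gamma(s)|^2$. By Lemma \ref{lem:invariance}, the same bound for $X - c$ reads
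\[T \le \pi\rho \cdot \max_s|\gamma(s) - c|^2 \qquad\text{for every } c \in \operatorname{int}(X).\]
Now let $c$ tend to $\gamma(0)$.
\end{proof}

Second, every chord is constrained by the symmetric convex body $K = \{y - y' : y,y' \in X\}$.

\begin{lemma} \label{lem:chord}
Every chord $u = \gamma(s) - \gamma(0)$ lies in $K$ and satisfies $\omega(w,u) \le 2T$ for all $w \in K$.
\end{lemma}

\begin{proof}
The first claim is clear. Since $X$ lies on one side of each tangent hyperplane, (\ref{eqn:euler}) gives
\[\omega(y,\dot{\gamma}) = \langle y,\nabla H(\gamma)\rangle \le \langle \gamma,\nabla H(\gamma)\rangle = 2 \qquad\text{for all } y \in X.\]
We may take $s \in [0,T]$. Integrating over $[0,s]$ and over $[s,T]$ shows that, for all $y,y' \in X$,
\[\omega(y,u) \le 2s \qquad\text{and}\qquad -\omega(y',u) \le 2(T - s).\]
The sum of these two inequalities is the second claim.
\end{proof}

\subsection{Proof Of Period Bound} We use two classical facts about ellipsoids centered at $0$.
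\begin{itemize}
\item[(a)] (John \cite{john}, see \cite[Lecture 3]{ball}) If $K \subset \R^4$ is a convex body with $K = -K$, then there is an ellipsoid $E$ with $E \subset K \subset 2E$.
\item[(b)] (Williamson \cite{wil}, see \cite[\S 1.7]{hz}) Any ellipsoid in $\C^2$ is taken by a linear symplectic map to $\{|z_1|^2/a_1 + |z_2|^2/a_2 \le 1\}$, for some $a_1,a_2 > 0$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Linear symplectic maps preserve $\lambda$ and convexity. So by Lemma \ref{lem:invariance}, (a) and (b), we may assume that the contact form is $\lambda|_Y$, where $X$ is convex and
\[E \subset K \subset 2E \qquad\text{with}\qquad E = \{|z_1|^2/a_1 + |z_2|^2/a_2 \le 1\}.\]
Apply Lemma \ref{lem:chord} to a chord $u = (u_1,u_2)$ of $\gamma$. Since $u \in 2E$, we have $|u_j| \le 2a_j^{1/2}$. Since $K$ contains the disk of radius $a_j^{1/2}$ in the $z_j$-axis, maximizing $\omega(w,u)$ over this disk gives $a_j^{1/2}|u_j| \le 2T$. Together, these say that
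\[|u_j|^2 \le 4T m_j \qquad\text{where}\qquad m_j = \min\Big\{\frac{a_j}{T},\frac{T}{a_j}\Big\}.\]
Lemma \ref{lem:long} now yields $1 \le 4\pi\rho \cdot (m_1 + m_2)$. Thus $8\pi\rho \cdot m_j \ge 1$ for some $j$, which is (\ref{eqn:bound}).
\end{proof}

\section{A Dynamically Convex Contact Form With Three Scales} \label{sec:example}
The example is the toric domain under a decreasing graph that has slope $-1$ at three distant points.

\begin{construction} \label{con:example}
Let $x_k = 10^{4k}$ for $k = 0,1,2$ and let $\ell = 2 \cdot 10^8$. Choose a smooth function $g:\R \to (0,1]$ with
\[g(x_0) = g(x_1) = g(x_2) = 1 \qquad\text{and}\qquad \int_0^\ell g = 1,\]
for instance a small constant plus three narrow bumps. Put $f(x) = \int_x^\ell g$, so that $f$ decreases strictly from $f(0) = 1$ to $f(\ell) = 0$. Writing $x = \pi|z_1|^2$, we define
\[X = \{F \le 0\} \qquad\text{where}\qquad F(z) = \pi|z_2|^2 - f(x).\]
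This set is compact and $F(0) = -1$. Moreover $\nabla F = 2\pi(g(x)z_1,z_2)$, so $\langle z,\nabla F\rangle > 0$ for $z \neq 0$. Thus $X$ is a star-shaped domain. We identify its boundary $Y$ with $S^3$ by radial projection.
\end{construction}

\begin{proof}[Proof of Proposition \ref{prop:example}]
We show that $\lambda|_Y$ has the required properties.

\vspace{3pt}

{\bf Rotation Numbers.} By (\ref{eqn:reeb}), we have $R = 2\pi i(c_1z_1,c_2z_2)$, where
\[c_1 = \frac{g(x)}{xg(x) + f(x)} > 0 \qquad\text{and}\qquad c_2 = \frac{1}{xg(x) + f(x)} > 0.\]
The function $x$ is constant along orbits, so the Reeb flow is
\[\phi_t(z) = U_t(x)z \qquad\text{with}\qquad U_t(x) = \operatorname{diag}(e^{2\pi ic_1t},e^{2\pi ic_2t}).\]
Let $z$ lie on a closed orbit of period $T$. The plane $\xi_z$ contains a vector $v_0 \neq 0$ with $dx(v_0) = 0$, and for this vector $d\phi_t(v_0) = U_t(x)v_0$. Therefore
\[\det(\phi_t(z),d\phi_t(v_0)) = e^{2\pi i(c_1 + c_2)t}\det(z,v_0).\]
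By Lemma \ref{lem:det}, the orbit has rotation number $\rho = c_1T + c_2T$.

\vspace{3pt}

{\bf Dynamical Convexity.} Some coordinate $z_j$ is non-zero. Since the orbit closes up, the corresponding term $c_jT$ is a positive integer. The other term is positive, so $\rho > 1$.

\vspace{3pt}

{\bf Three Orbits.} Where $x = x_k$, we have $c_1 = c_2 = 1/(x_k + f(x_k))$. The orbit through any such point of $Y$ is closed, with period $T_k = x_k + f(x_k)$ and $\rho = 2$. Finally, $0 < f(x_k) < 1 \le x_k$ gives $x_k < T_k < 2x_k$.
\end{proof}

\begin{remark}[Comparison Of Criteria]
We have bypassed the Ruelle inequality of \cite{ce} and the distance estimates of \cite{dgrz,cgh}, and do not reprove them. In fact, the example can be chosen so that neither detects it. As the bumps of $g$ get narrower, $f$ converges uniformly on $[0,\ell]$ to $1 - x/\ell$. So for any $\epsilon > 0$ we can arrange that
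\[(1 - \epsilon)E_0 \subset X \subset (1 + \epsilon)E_0 \qquad\text{where}\qquad E_0 = \{\pi|z_1|^2/\ell + \pi|z_2|^2 \le 1\}.\]
The volume and all capacities of $X$ then agree with those of the ellipsoid $E_0$ up to factors close to $1$. Both domains have Ruelle invariant $\ell + 1$, by \cite[\S 2]{dgz}. Both also have minimal period $1$, since on $Y$
\[T = (c_1T)\,x + (c_2T)\,f(x) \ge x + f(x) \ge 1,\]
with equality for the simple orbit in $\{z_1 = 0\}$.
\end{remark}

\end{document}
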